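\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hmargin=2.3cm,vmargin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\nsc}{\nu_{\mathrm{SC}}}
\newcommand{\toN}{\underset{N\to\infty}{\longrightarrow}}
\newcommand{\et}{\quad\hbox{\&}\quad}

\title[A short proof of the cutoff on $U_N^+$]{Brownian motion on the unitary quantum group. A short proof of the cutoff.}
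\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of J. Delhaye's theorem on the cutoff and the limit profile of the Brownian motion on free unitary quantum groups. That profile concerns a projection of the process. As a complement, we compute the whole profile of the process itself.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a sequence of Markov processes, and let $d_N(t)$ be the total variation distance between the $N$-th process at time $t$ and its equilibrium. There is \emph{cutoff} at time $t_N$ when
$$
d_N\big((1-\epsilon)t_N\big)\toN 1\et d_N\big((1+\epsilon)t_N\big)\toN 0,\quad 0<\epsilon<1.
$$
The shape of the transition is recorded by the \emph{limit profile} $c\mapsto\lim_N d_N(t_N+cs_N)$, for a suitable window $s_N=o(t_N)$.

Cutoff was discovered by P. Diaconis and M. Shahshahani for random transpositions \cite{DS81}, whose profile was later found by L. Teyssier \cite{Tey20}. For the Brownian motion on classical compact Lie groups, it is due to P.-L. M\'eliot \cite{Mel14}. On the quantum side, A. Freslon treated random walks on the free orthogonal quantum group $O_N^+$ \cite{Fre19}, and A. Freslon, L. Teyssier and S. Wang computed the profile of its Brownian motion \cite{FTW22}. J. Delhaye then studied the free unitary quantum group $U_N^+$ \cite{Del24} and the reflection quantum groups \cite{Del26}.

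Brownian motions $(\psi_t)_{t\ge0}$ on $U_N^+$ have two parameters $\alpha>0$ and $\beta\ge0$, which may depend on $N$. Throughout the paper, we assume that $\beta\ln N/\alpha\to r\in[0,\infty]$, and we set
$$
t_N(c)=\alpha^{-1}N\big(\ln(\sqrt2N)+c\big)\et q=e^{-c},\quad c\in\R.
$$
The main theorem of \cite{Del24} (Theorem 7.3 there, Theorem \ref{main} here) asserts cutoff at time $\alpha^{-1}N\ln N$, together with
\begin{align}
\lim_{N\to\infty}\dtv\big(\widetilde\psi_{t_N(c)},h\big)&=\dtv(\eta_c^r,\nsc),\quad c>0,\label{right}\\
\liminf_{N\to\infty}\dtv\big(\widetilde\psi_{t_N(c)},h\big)&\ge\dtv(\eta_c^r,\nsc),\quad c\in\R.\label{left}
\end{align}
Here $h$ is the Haar state, $\widetilde\psi_t$ is the projection of $\psi_t$ on a commutative subalgebra, $\nsc$ is the semicircle law and $\eta_c^r$ is a mixture of free Meixner laws.

Our purpose is to give a short proof of this theorem. The original proof labels characters by signed compositions of integers. It evaluates the process through a product formula for Gaussian functionals and a statistic called parity entanglement, and then enumerates compositions according to that statistic. We work instead with T. Banica's words in two letters. The generator is a derivative of scalar homomorphisms, which gives all its values at once. Moreover, the limiting weight of a word is an average, over a random angle $T$, of a product over its letters. The enumeration is then replaced by the expansion of $(e^{\ii T}+e^{-\ii T})^m$. The proof occupies Sections \ref{values}--\ref{profile} and uses no result of \cite{Del24}. The subalgebra and the measures $\eta_c^r$, with their description through $T$, are taken from that paper, and the concluding $\Lp^2$ argument is the one of \cite{FTW22,Del24}.

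The rest of the paper is not needed for this proof. It is also claimed in \cite{Del24}, at the end of the proof of Theorem 7.3, that \eqref{right} holds for $\psi_t$ itself. We show in Section \ref{unprojected} that this is true when $r=0$ and false when $r>0$, and we give the correct limit. In Appendix \ref{appendix}, we compute the profile of $\psi_t$ for every $c\in\R$, whereas only a lower bound was known for $c<0$. We also obtain there \eqref{right} at $c=0$, a case announced in the introduction of \cite{Del24}.

\section{Preliminaries}

\subsection{Free unitary quantum groups}

Let $N\ge2$. The $*$-algebra $\O(U_N^+)$ is generated by the entries of a matrix $u=(u_{ij})_{1\le i,j\le N}$, subject to the unitarity of $u$ and of $(u_{ij}^*)$. We write $C(U_N^+)$ for its enveloping C*-algebra, $\varepsilon:u_{ij}\mapsto\delta_{ij}$ for the counit, and $\Lp^p$ for the noncommutative Lebesgue spaces of the Haar state $h$, which is a trace. By \cite{Wor98}, the coefficients of the irreducible representations form a basis of $\O(U_N^+)$, and their characters are orthonormal in $\Lp^2$.

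For a word $w$ in the letters $+$ and $-$, let $|w|$ be its length and $s(w)$ the sum of its letters, read as $\pm1$. Let $\bar w$ be the word obtained by reversing $w$ and changing every sign. We recall \cite[Thm 1]{Ban97}.

\begin{thm}[Banica]
The irreducible representations $u^w$ of $U_N^+$ are labeled by words. Their characters satisfy $\chi_\emptyset=1$, $\chi_+=\sum_iu_{ii}$, $\chi_w^*=\chi_{\bar w}$ and
\begin{equation}\label{fusion}
\chi_v\chi_w=\sum_{v=v'g,\ w=\bar gw'}\chi_{v'w'}.
\end{equation}
\end{thm}

In particular, for a letter $\sigma$,
\begin{equation}\label{letter}
\chi_\sigma\chi_w=\begin{cases}\chi_{\sigma w}+\chi_{w'}&\hbox{if }w=\bar\sigma w',\\ \chi_{\sigma w}&\hbox{otherwise.}\end{cases}
\end{equation}
Thus $\chi_{w_1}\cdots\chi_{w_n}$ is the sum of $\chi_{w_1\cdots w_n}$ and of characters of shorter words. The \emph{central algebra} $\O(U_N^+)_0$, spanned by the characters, is therefore the free algebra on $\chi_+$ and $\chi_-$. The $h$-preserving conditional expectation onto it is $\E_0:u^w_{ij}\mapsto\delta_{ij}\chi_w/d_w$, where $d_w=\varepsilon(\chi_w)$. A functional $\varphi$ is \emph{central} if $\varphi=\varphi\circ\E_0$.

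We denote by $P_n$ the Chebyshev polynomials, given by $P_{-1}=0$, $P_0=1$ and $XP_n=P_{n+1}+P_{n-1}$. They satisfy $P_n(2\cos\phi)=\sin((n+1)\phi)/\sin\phi$. Hence their roots lie in $(-2,2)$ and are symmetric about $0$, we have $|P_n|\le n+1$ on $[-2,2]$, and they form an orthonormal basis for the semicircle law $\mathrm d\nsc=(2\pi)^{-1}\sqrt{4-y^2}\,\mathbf 1_{|y|<2}\,\mathrm dy$.

\subsection{The total variation distance}

For a functional $\varphi$ on $\O(U_N^+)$, we set
$$
\dtv(\varphi,h)=\frac12\sup\big\{|\varphi(b)-h(b)|:b\in\O(U_N^+),\ \|b\|_{C(U_N^+)}\le1\big\}.
$$
We will use three standard facts (see \cite[Sec 2.2]{FTW22}).
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} If $\varphi=h(f\,\cdot)$ with $f\in\Lp^1$, then $2\dtv(\varphi,h)=\|f-1\|_1\le\|f-1\|_2$. A central functional has the density $\sum_w\varphi(\chi_w)\chi_w^*$ as soon as this series converges in $\Lp^2$.
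\item\label{D2} Restricting both functionals to the algebra generated by a selfadjoint element can only decrease the distance. For two states, what remains is the classical distance between the two laws of that element.
\item\label{D3} For a convolution semigroup of states, $t\mapsto\dtv(\psi_t,h)$ is nonincreasing.
\end{enumerate}

\section{Computing the Values of the Brownian Motion}\label{values}

The following definition comes from \cite{Del24}; see also \cite{FFS24} for its relation with Gaussian functionals.

\begin{de}
The \emph{Brownian motion} of parameters $(\alpha,\beta)$ is the convolution semigroup of states $\psi_t=\exp_\star(tL)$, where $L$ is the central functional such that
$$
L(\chi_{w_1}\cdots\chi_{w_n})=-\big(\alpha n+\beta s(w)^2\big)N^{n-1}\quad\hbox{for every word }w=w_1\cdots w_n.
$$
\end{de}

Cutting a word $w$ between any two equal consecutive letters splits it into alternating \emph{blocks}. If their lengths are $n_1,\dots,n_\ell$, we set $P_w=P_{n_1}\cdots P_{n_\ell}$. We also fix a random variable $T$, of law $\mathcal N(0,2r)$ if $r<\infty$ (so $T=0$ if $r=0$) and uniform on $[-\pi,\pi]$ if $r=\infty$.

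\begin{prop}\label{weights}
For every word $w$,
\begin{equation}\label{exact}
\psi_t(\chi_w)=P_w(N)\exp\left(-\alpha t\frac{P_w'(N)}{P_w(N)}-\frac{\beta t}Ns(w)^2\right).
\end{equation}
Consequently, for every $c\in\R$ and every $N$ such that $t_N(c)\ge0$,
\begin{equation}\label{estimates}
0\le\psi_{t_N(c)}(\chi_w)\le\Big(\frac q{\sqrt2}\Big)^{|w|}\et\psi_{t_N(c)}(\chi_w)\toN\Big(\frac q{\sqrt2}\Big)^{|w|}\E\big[e^{\ii s(w)T}\big].
\end{equation}
\end{prop}

\begin{proof}
For $y,\theta\in\R$, let $\ev_{y,\theta}:\O(U_N^+)_0\to\C$ be the homomorphism sending $\chi_\pm$ to $ye^{\pm\ii\theta}$. The Chebyshev recursion, applied to the first block, shows that $XP_w=P_{\sigma w}+P_{w'}$ if $w=\bar\sigma w'$, and otherwise $XP_w=P_{\sigma w}$. Comparing with \eqref{letter}, we get by induction
$$
\ev_{y,\theta}(\chi_w)=P_w(y)e^{\ii s(w)\theta}.
$$
On the other hand, $\ev_{y,\theta}(\chi_{w_1}\cdots\chi_{w_n})=y^ne^{\ii s(w)\theta}$, so that on the central algebra
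\begin{equation}\label{derivative}
\varepsilon=\ev_{N,0}\et L=\Big(-\alpha\,\partial_y+\frac\beta N\,\partial_\theta^2\Big)\ev_{y,\theta}\Big|_{(y,\theta)=(N,0)}.
\end{equation}
Hence $d_w=P_w(N)$ and $L(\chi_w)=-\alpha P_w'(N)-\beta s(w)^2P_w(N)/N$. The matrix $(L(u^w_{ij}))_{ij}$ is scalar, so $\psi_t(\chi_w)=d_w\exp(tL(\chi_w)/d_w)$, which is \eqref{exact}.

Now write $P_w(y)=y^{|w|}\prod_\xi(1-\xi^2/y^2)$, where $\xi\in(0,2)$ runs over the positive roots of $P_w$ with multiplicity. Formula \eqref{exact} becomes
$$
\psi_t(\chi_w)=\big(Ne^{-\alpha t/N}\big)^{|w|}\,e^{-s(w)^2\beta t/N}\,\prod_\xi\Big(1-\frac{\xi^2}{N^2}\Big)\exp\Big(-\frac{2\alpha t\xi^2}{N(N^2-\xi^2)}\Big).
$$
At $t=t_N(c)$, the first factor equals $(q/\sqrt2)^{|w|}$ and the others lie in $[0,1]$. The second tends to $\E[e^{\ii s(w)T}]$ because $\beta t/N\to r$. The product over $\xi$ tends to $1$ because $\alpha t=O(N\ln N)$.
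\end{proof}

\begin{rem}
Formula \eqref{derivative} is modeled on the case of $O_N^+$ \cite[Thm 10.2]{CFK14}, and it also explains why the process exists. As $h$ is a trace, composition with $\E_0$ preserves states \cite[Sec 6]{CFK14}. Apply this to the evaluation at $e^{\ii\theta}g$, where $g\in SO_N$ is a plane rotation of trace $y\in[N-4,N]$. We see that $\ev_{y,\theta}\circ\E_0$ is a state. Taking difference quotients in \eqref{derivative}, $L$ is a pointwise limit of positive combinations of functionals $\varphi-\varepsilon$ with $\varphi$ a state. It is thus a generating functional for all $\alpha,\beta\ge0$.
\end{rem}

\section{Moment Convergence}

We first describe the limit measures. For $a\in\R$, set
$$
K_a(y)=\frac1{1-ay+a^2}\et\mu_a=K_a\,\nsc+(1-a^{-2})_+\,\delta_{a+a^{-1}},
$$
the atom being present only if $|a|>1$. The measure $\eta_c^r$ of \cite{Del24} is the compactly supported mixture
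$$
\eta_c^r=\E[\mu_{q\cos T}].
$$
The next lemma is known (see \cite[Lem 3.12]{FTW22}), and we include a quick proof.

\begin{lem}\label{meixner}
For every $a\in\R$, $\mu_a$ is a probability measure and $\mu_a(P_m)=a^m$ for all $m\ge0$.
\end{lem}

\begin{proof}
If $|a|<1$, the Chebyshev recursion gives $K_a=\sum_ma^mP_m$ uniformly on $[-2,2]$, whence the result. If $|a|>1$, then $K_a=a^{-2}K_{1/a}$, so $\mu_a$ has mass $1$. If $a=\pm1$, its mass is $\pi^{-1}\int_0^\pi(1\pm\cos\phi)\,\mathrm d\phi=1$. In these two cases, integrating $P_m$ against $(1-ay+a^2)\mu_a=\nsc$ yields
$$
(1+a^2)\mu_a(P_m)-a\mu_a(P_{m+1})-a\mu_a(P_{m-1})=\delta_{m0},\quad m\ge0,
$$
and $\mu_a(P_m)=a^m$ follows by induction.
\end{proof}

We now restrict the process to the algebra generated by $x=(\chi_++\chi_-)/\sqrt2$.

\begin{prop}\label{moments}
We have
\begin{equation}\label{sum}
P_m(x)=2^{-m/2}\sum_{|w|=m}\chi_w,\quad m\ge0,
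\end{equation}
and the law of $x$ under $h$ is $\nsc$. Its law $\eta_{c,N}$ under $\psi_{t_N(c)}$ satisfies
$$
0\le\eta_{c,N}(P_m)\le q^m\et\eta_{c,N}(P_m)\toN\eta_c^r(P_m),\quad m\ge0.
$$
\end{prop}

\begin{proof}
Let $\Sigma_m=\sum_{|w|=m}\chi_w$. Summing \eqref{letter} gives $(\chi_++\chi_-)\Sigma_m=\Sigma_{m+1}+2\Sigma_{m-1}$ for $m\ge1$, which proves \eqref{sum}. In particular, $h(P_m(x))=\delta_{m0}=\nsc(P_m)$. There are $2^m$ words of length $m$, so \eqref{estimates} gives the bounds, as well as
$$
\eta_{c,N}(P_m)\toN\frac{q^m}{2^m}\,\E\Big[\sum_{|w|=m}e^{\ii s(w)T}\Big]=\frac{q^m}{2^m}\,\E\big[(e^{\ii T}+e^{-\ii T})^m\big]=\E\big[(q\cos T)^m\big].
$$
The last term is $\eta_c^r(P_m)$ by Lemma \ref{meixner}.
\end{proof}

\section{The Limit Profile}\label{profile}

Let $\F$ be the $h$-preserving conditional expectation onto the algebra generated by $x$. It is an orthogonal projection in $\Lp^2$, so
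\begin{equation}\label{F}
\F(b)=\sum_{m\ge0}h\big(P_m(x)b\big)P_m(x),
\end{equation}
and this sum is finite for $b\in\O(U_N^+)$. The projected process is $\widetilde\psi_t=\psi_t\circ\F$.

\begin{thm}[Delhaye]\label{main}
Let $(\psi_t)_{t\ge0}$ be the Brownian motion on $U_N^+$ of parameters $\alpha>0$ and $\beta\ge0$, with $\beta\ln N/\alpha\to r\in[0,\infty]$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item For every $c>0$, we have $\dtv(\widetilde\psi_{t_N(c)},h)\to\dtv(\eta_c^r,\nsc)$.
\item For every $c\in\R$, we have $\liminf_N\dtv(\widetilde\psi_{t_N(c)},h)\ge\dtv(\eta_c^r,\nsc)$, and the same holds for $\psi_{t_N(c)}$.
\item The process $(\psi_t)_{t\ge0}$ has cutoff at time $\alpha^{-1}N\ln N$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Here $q<1$. By \eqref{F} and Proposition \ref{moments}, $\widetilde\psi_{t_N(c)}$ has the density $f_N(x)$, where $f_N=\sum_m\eta_{c,N}(P_m)P_m\in\Lp^2(\nsc)$. The coefficients converge and are dominated by $q^m$. Hence $f_N$ tends in $\Lp^2(\nsc)$ to $\sum_m\eta_c^r(P_m)P_m$, which is the density of $\eta_c^r$. We conclude by \ref{D1}.

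(ii) The functionals $\psi_{t_N(c)}$ and $\widetilde\psi_{t_N(c)}$ agree on polynomials in $x$. By \ref{D2}, both are at distance at least $\dtv(\eta_{c,N},\nsc)$ from $h$. The moments of $\eta_{c,N}$ converge to those of the compactly supported measure $\eta_c^r$, so $\eta_{c,N}\to\eta_c^r$ weakly by the method of moments. Finally, the total variation distance is weakly lower semicontinuous, being a supremum over bounded continuous test functions.

(iii) Fix $0<\epsilon<1$ and set $t_\pm=(1\pm\epsilon)\alpha^{-1}N\ln N$. For any fixed $c$, we have $t_-\le t_N(c)\le t_+$ when $N$ is large. If $c>0$, then \ref{D3}, \ref{D1} and \eqref{estimates} give
$$
\limsup_{N\to\infty}4\,\dtv(\psi_{t_+},h)^2\le\sum_{w\ne\emptyset}\Big(\frac{q^2}2\Big)^{|w|}=\frac{q^2}{1-q^2},
$$
which tends to $0$ as $c\to+\infty$. Likewise, \ref{D3} and (ii) give
$$
\liminf_{N\to\infty}\dtv(\psi_{t_-},h)\ge\eta_c^r\big(\R\setminus[-2,2]\big)=\E\Big[\big(1-(q\cos T)^{-2}\big)_+\Big],
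$$
which tends to $1$ as $c\to-\infty$, since $\cos T\ne0$ almost surely.
\end{proof}

\section{Removing the Projection}\label{unprojected}

The proof of the main theorem is complete, and we now ask whether item (i) holds for $\psi_t$. By \eqref{estimates}, the value of $\psi_{t_N(c)}$ on $\chi_{+-}-\chi_{++}$ tends to $q^2(1-e^{-4r})/2$, whereas $\F$ vanishes on this element. When $r>0$, the two processes therefore have different limiting moments, contrary to what is used at the end of the proof of \cite[Thm 7.3]{Del24}.

To describe the limit of $\psi_t$, consider the automorphisms $\gamma_\theta:u_{ij}\mapsto e^{\ii\theta}u_{ij}$. As $u^w$ is contained in $u^{w_1}\otimes\cdots\otimes u^{w_n}$, we have $\gamma_\theta(u^w_{ij})=e^{\ii s(w)\theta}u^w_{ij}$. They preserve $h$, hence act isometrically on each $\Lp^p$. We set
$$
F_c^r=\E\big[\gamma_T(K_q(x))\big]=\E\left[\Big(1+q^2-q\,\frac{e^{\ii T}\chi_++e^{-\ii T}\chi_-}{\sqrt2}\Big)^{-1}\right]\in\Lp^1,\quad c\in\R.
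$$
By \eqref{fusion}, the pair $(\O(U_N^+)_0,h)$ does not depend on $N$ (in fact, $\chi_+$ is a circular element \cite{Ban97}). We identify its $\Lp^p$-completions for the various $N$, so that $F_c^r$ does not depend on $N$ either.

\begin{prop}\label{true}
For every $c>0$, we have $\dtv(\psi_{t_N(c)},h)\to\frac12\|F_c^r-1\|_1$. This limit equals $\dtv(\eta_c^r,\nsc)$ if $r=0$, and is strictly larger if $r>0$.
\end{prop}

\begin{proof}
The element $F=F_c^r$ is bounded and selfadjoint. Since $K_q=\sum_mq^mP_m$, Formula \eqref{sum} gives
\begin{equation}\label{expansion}
F=\sum_w\Big(\frac q{\sqrt2}\Big)^{|w|}\E\big[e^{\ii s(w)T}\big]\chi_w^*.
\end{equation}
By \eqref{estimates} and dominated convergence, the density of $\psi_{t_N(c)}$ tends to $F$ in $\Lp^2$. This proves the convergence, and shows that $x$ has law $\eta_c^r$ under $h(F\,\cdot)$. If $r=0$, then $F=K_q(x)$ and the equality is clear.

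Assume that $r>0$, and let $Y=\frac12\sum_{|w|=2}\ii^{s(w)}\chi_w$. Then
$$
P_m(x)\,Y\,P_n(x)=2^{-(m+n+2)/2}\sum_{|v|=m,\ |w|=2,\ |v'|=n}\ii^{s(w)}\chi_{vwv'}.
$$
Indeed, in each of the two products, the terms of \eqref{fusion} with $g\ne\emptyset$ erase a letter of $w$, and summing over that letter produces the factor $\ii+\ii^{-1}=0$. Together with \eqref{expansion}, this gives $h(FP_m(x)YP_n(x))=q^2\,\E[\sin^2(T)(q\cos T)^{m+n}]$. By Lemma \ref{meixner} and $\Lp^2$-continuity, we obtain for bounded Borel functions $f_1$ and $f_2$
$$
h\big(Ff_1(x)Yf_2(x)\big)=q^2\,\E\big[\sin^2(T)\,\mu_{q\cos T}(f_1)\,\mu_{q\cos T}(f_2)\big].
$$
Let $B$ be the set where the density of $\eta_c^r$ exceeds $1$, and let $p=\mathbf 1_B(x)$. As $\eta_c^r(P_2)>0$, we have $\eta_c^r\ne\nsc$, so $0<\nsc(B)<1$. The right-hand side above is thus positive for $f_1=\mathbf 1_B$ and $f_2=1-f_1$. By traciality, $(1-p)Fp\ne0$. Now, with $G=F-1$,
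$$
\tfrac12\|G\|_1-\dtv(\eta_c^r,\nsc)=h(G_+)-h(pG)=h\big((1-p)G_+\big)+h(pG_-).
$$
The last two terms are nonnegative. If both vanished, we would have $(1-p)G_+=0=G_-p$, hence $(1-p)Fp=(1-p)Gp=0$, a contradiction.
\end{proof}

\appendix
\section{The Left Half of the Profile}\label{appendix}

In this appendix, we extend Proposition \ref{true} to $c\le0$. Since absolute continuity may fail there, we look for a density of the Haar state with respect to the process. The first step below, which isolates a geometric sequence in the moments, follows an idea of P. Biane \cite{Bia08} used in \cite{FTW22}. The other two are close in spirit to \'E. Ricard's comparison of free and conditionally free product states \cite[Sec 4]{Ric06}.

Fix $c\in\R$ and set $t=t_N(c)$. Let $\psi^0$ be the Brownian motion of parameters $(\alpha,0)$ at time $t$, and let $T_N\sim\mathcal N(0,2\beta t/N)$. By \eqref{exact}, if $w$ has blocks of lengths $n_1,\dots,n_\ell$,
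\begin{equation}\label{mixture}
\psi_t=\E[\psi^0\circ\gamma_{T_N}]\et\psi^0(\chi_w)=a_{n_1}\cdots a_{n_\ell},\quad\hbox{where }a_n=P_n(N)e^{-\alpha tP_n'(N)/P_n(N)}.
\end{equation}

\begin{lem}\label{reverse}
For $N$ large enough, there is a selfadjoint $Q_N$ in the closure of $\O(U_N^+)_0$ in $C(U_N^+)$ such that $\psi^0(Q_N\,\cdot)=h$. Moreover, its image in $\Lp^\infty$ tends in norm to $1-qx+q^2$.
\end{lem}

\begin{proof}
\underline{Step 1: One block.} Write $N=2\cosh\tau$ with $\tau>0$, and $\kappa=\alpha t/(2\sinh\tau)$. Then $e^\tau\sim N$ and $\kappa=\ln(\sqrt2N)+c+o(1)$, so $\rho:=e^{\tau-\kappa}\to q/\sqrt2$. From $P_n(N)=\sinh((n+1)\tau)/\sinh\tau$, we get
$$
a_n=\rho^ne^{\zeta_{n+1}-\zeta_1},\quad\hbox{where }\zeta_j=\ln(1-e^{-2j\tau})-\frac{2j\kappa}{e^{2j\tau}-1}.
$$
For large $N$, we have $0\le-\zeta_j\le Cje^{-2j\tau}\ln N$, with $C$ independent of $j$ and $N$. Also, $|P_n|\le N^n$ on $[-N,N]$, as one sees by pairing opposite roots. Hence the series
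$$
R=\sum_{n\ge0}\rho^n(e^{\zeta_{n+1}}-1)P_n
$$
converges uniformly on $[-N,N]$, where it is $O(N^{-2}\ln N)$. The signed measure $\lambda=e^{-\zeta_1}(\mu_\rho+R\,\nsc)$ is carried by $[-N,N]$, and $\lambda(P_n)=a_n$ by Lemma \ref{meixner}. With $D=1-\rho X+\rho^2$, we have $D\lambda=e^{-\zeta_1}(1+DR)\nsc$, and $DR=O(N^{-1}\ln N)$ on $[-N,N]$. Thus $k=e^{\zeta_1}D/(1+DR)$ is continuous on $[-N,N]$, and
$$
k\lambda=\nsc\et k\toN1-\frac q{\sqrt2}X+\frac{q^2}2\quad\hbox{uniformly on }[-2,2].
$$

\underline{Step 2: Definition of $Q_N$.} The matrix $S=\left(\begin{smallmatrix}0&\chi_+\\ \chi_-&0\end{smallmatrix}\right)$ over $C(U_N^+)$ is selfadjoint, of norm at most $N$. For $f\in C([-N,N])$, let $\Lambda(f)$ be the sum of the four entries of $f(S)$. We set $Q_N=\Lambda(k)-1$.

By \eqref{letter} and induction, $P_n(S)$ is diagonal for $n$ even and antidiagonal for $n$ odd. For $n\ge1$, its two nonzero entries are the characters of the two alternating words of length $n$. In particular, $S$ is semicircular for the faithful trace $\mathrm{tr}\otimes h$ of $M_2(\Lp^\infty)$, so its spectrum there is $[-2,2]$. By Step 1, the image of $Q_N$ in $\Lp^\infty$ tends to $2(1+q^2/2)-qx-1$, as required.

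\underline{Step 3: The identity.} Let $w$ consist of a first block of length $m\ge1$, followed by a word $w'$. We claim that
$$
\psi^0(\Lambda(f))=2\lambda(f)\et\psi^0(\Lambda(f)\chi_w)=\big(\lambda(f)a_m+\lambda(fP_m)\big)\psi^0(\chi_{w'}).
$$
By density, we may take $f=P_n$. The first equality and the case $n=0$ are then clear. For $n\ge1$, one of the two alternating words of length $n$ ends with the first letter of $w$. It becomes a new block and contributes $a_na_m\psi^0(\chi_{w'})$. By \eqref{fusion}, multiplying by the other one replaces the first block of $w$ by a block of length $n+m-2j$, for $0\le j\le\min(n,m)$, which is empty or has the same last letter. Since $P_nP_m=\sum_jP_{n+m-2j}$, it contributes $\lambda(P_nP_m)\psi^0(\chi_{w'})$. This proves the claim.

For $f=k$, we have $\lambda(k)=1$ and $\lambda(kP_m)=0$. Thus $\psi^0(Q_N)=1$, and $\psi^0(Q_N\chi_w)=0$ for $w\ne\emptyset$. As $\psi^0$ is central and $Q_N$ is a norm limit of elements of $\O(U_N^+)_0$, we conclude that $\psi^0(Q_Nb)=\psi^0(Q_N\E_0(b))=h(b)$ for every $b\in\O(U_N^+)$.
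\end{proof}

\begin{thm}
Under the assumptions of Theorem \ref{main},
$$
\dtv\big(\psi_{t_N(c)},h\big)\toN h\big((1-F_c^r)_+\big),\quad c\in\R.
$$
Moreover, item \emph{(i)} of Theorem \ref{main} also holds for $c=0$.
\end{thm}

\begin{proof}
The $\Lp^1$-contractions $\E[\gamma_{T_N}]$ converge to $\E[\gamma_T]$ on each character, hence on the $\Lp^1$-closure of the central algebra. Therefore, for elements $V_N$ of this closure,
\begin{equation}\label{average}
V_N\to K_q(x)\hbox{ in }\Lp^1\quad\Longrightarrow\quad F_N:=\E[\gamma_{T_N}(V_N)]\to F_c^r\hbox{ in }\Lp^1.
\end{equation}

\underline{Case $c\ne0$.} Let $\pi:C(U_N^+)\to\Lp^\infty$ be the canonical map and $J$ its kernel. Since $1-qx+q^2\ge(1-q)^2>0$ in $\Lp^\infty$, Lemma \ref{reverse} shows that $V_N=\pi(Q_N)^{-1}$ exists for large $N$ and tends to $K_q(x)$ in norm. Choose $W\in C(U_N^+)$ with $\pi(W)=V_N$, and set $Z=1-Q_NW\in J$. Then $\psi^0=h(V_N\,\cdot)+\psi^0(Z\,\cdot)$. By \eqref{mixture} and the symmetry of $T_N$,
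$$
\psi_t=h(F_N\,\cdot)+\omega,\quad\hbox{where }\omega(b)=\E\big[\psi^0(Z\gamma_{T_N}(b))\big].
$$
Let $(e_n)_{n\ge1}$ be an approximate unit of the separable ideal $J$. As $\gamma_\theta(J)=J$, dominated convergence gives
$$
\|\omega-\omega(e_n\,\cdot)\|\le\E\,\|Z-Z\gamma_{T_N}(e_n)\|\underset{n\to\infty}{\longrightarrow}0.
$$
Let $z\in C(U_N^+)^{**}$ be the central support of $\pi$. Since $ze_n=0$, we get $\omega(z\,\cdot)=0$. So $\omega=\psi_t((1-z)\,\cdot)$ is positive, of mass $1-h(F_N)$, and carried by $1-z$, while $h$ and $h(F_N\,\cdot)$ are carried by $z$. It follows from \eqref{average} that
$$
2\dtv(\psi_t,h)=\|1-F_N\|_1+h(1-F_N)\toN\|1-F_c^r\|_1+h(1-F_c^r)=2h\big((1-F_c^r)_+\big).
$$

\underline{Case $c=0$.} The proof of Proposition \ref{weights} gives $a_n\le2^{-n/2}$, with strict inequality for $n=2$. Hence $\sum_{n\ge1}a_n^2<1$ and
$$
\sum_w\psi^0(\chi_w)^2=1+2\sum_{\ell\ge1}\Big(\sum_{n\ge1}a_n^2\Big)^\ell<\infty.
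$$
Thus $\psi^0$ has a density $V_N\ge0$, with $h(V_N)=1$. Lemma \ref{reverse} gives $V_N\pi(Q_N)=1$, so
$$
\|V_N(2-x)-1\|_1\le\|2-x-\pi(Q_N)\|_\infty\toN0.
$$
Let $\delta>0$ and $p=\mathbf 1_{[-2,2-\delta]}(x)$. Multiplying on the right by the bounded element $K_1(x)p$, we find that $V_Np\to K_1(x)p$ in $\Lp^1$. By the Cauchy--Schwarz inequality,
$$
\|V_N(1-p)\|_1^2\le h\big(V_N(1-p)\big)=1-h(V_Np)\toN\mu_1\big((2-\delta,2]\big).
$$
Letting $\delta\to0$ shows that $V_N\to K_1(x)$ in $\Lp^1$. By \eqref{average}, the density $F_N$ of $\psi_t$ tends to $F_0^r$ in $\Lp^1$, and the first assertion follows because $h(F_0^r)=1$. Finally, $\F$ is an $\Lp^1$-contraction, so the density $\F(F_N)$ of $\widetilde\psi_t$ converges in $\Lp^1(\nsc)$. Its limit is the density of $\eta_0^r$ by Proposition \ref{moments}, which proves the second assertion.
\end{proof}

For $r=0$, the profile is thus $\dtv(\eta_c^0,\nsc)$ on the whole real line. For $c\le-\ln2$, we have $K_q\le1$ on $[-2,2]$, so the profile equals $1-h(F_c^r)=1-e^{2c}$ whatever the value of $r$.

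\end{document}
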